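\documentclass{amsart}
\usepackage{amssymb}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\tr}{{\mathrm{tr}}}
\newcommand{\dg}{{\mathrm{diag}}}

\begin{document}
\title[Sums of squares of matrix functions]{Sums of squares of matrix
functions: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korobenko and Sawyer gave differential inequalities under which a
$C^{4,2\delta}$ matrix function, comparable to its diagonal, is a finite sum
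of squares of $C^{2,\delta}$ vector fields plus a quasiconformal block. We
give a short, self-contained proof of their theorem. It shows that none of
their inequalities for derivatives of off diagonal entries is needed.

The proof includes the underlying scalar decomposition, which we obtain in
every dimension, with no loss in $\delta$, from a one-sided bound on fourth
derivatives.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many regularity theorems for a degenerate operator $\nabla^\tr\bA(x)\nabla$
require the coefficient matrix to be a sum of squares $\sum_jX_jX_j^\tr$ of
sufficiently smooth vector fields. An example is the hypoellipticity theorem
of Christ \cite{Chr}, which Korobenko and Sawyer \cite{KoSa3} extended to
$C^{2,\delta}$ vector fields. To produce such fields they proved a
decomposition theorem for matrix functions \cite[Theorem 22]{KoSa2}, restated
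as Theorem \ref{main} below. The purpose of this paper is to give a simpler
proof of it.

For scalar functions the basic result is that of Fefferman and Phong
\cite{FePh}, see also \cite{Gua,Tat,Bon}: a nonnegative $C^{3,1}$ function is
a finite sum of squares of $C^{1,1}$ functions. In four or more variables,
$C^{1,1}$ cannot be improved to $C^2$ without a further hypothesis
\cite{BBCP}. In the plane, Bony \cite{Bon} obtained squares of $C^2$
functions from a vanishing condition on $\nabla^4f$, and a nonnegative
$f\in C^{4,2\delta}(\R^2)$ with $|\nabla^4f|\lesssim f^{\delta/(2+\delta)}$
is a sum of squares of $C^{2,\delta}$ functions, see \cite{KoSa1} and
\cite[Theorem 3]{Mac}. In general dimension, \cite[Theorem 2.1]{KoSa1} adds a
hypothesis on $\nabla^2f$ and yields a H\"older exponent smaller than
$\delta$. The proof in \cite{KoSa2} quotes an earlier formulation of that
theorem in which the exponent is preserved. We use neither formulation, and
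prove the scalar statement that is needed.

From \cite{KoSa2} we keep the algebra. Rows are eliminated one at a time, and
each pivot is written as a sum of squares. Most of the work in that paper lies
in carrying differential inequalities of orders zero through four across each
elimination, and then in estimating the resulting vector fields case by case.
Our proof rests instead on two observations.

\begin{enumerate}
\item On a ball where the pivot is essentially constant, the \emph{size} of an
entry controls its derivatives by interpolation. One short lemma on quotients
therefore gives the regularity of both the vector fields and the Schur
complement, and no inequality for off diagonal derivatives has to be
propagated.

\item The \emph{one-sided} inequality
$\partial_v^4f\le C|v|^4f^{\delta/(2+\delta)}$ survives minimization in one
variable. Hence the induction on dimension of Fefferman and Phong goes through
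with $\delta$ unchanged.
\end{enumerate}

The partition of unity below is the usual one for slowly varying metrics
\cite[Section 1.4]{Hor}. Localizing to balls on which a function is
essentially constant is also familiar from the study of roots
\cite{RaSc,Jia}. Beyond elementary calculus in H\"older spaces, no result is
quoted in the proofs. The logical order is as follows.
\[
\begin{array}{ccccc}
\fbox{Lemma \ref{patch}: patching} & \rightarrow &
\fbox{Theorem \ref{scalar}: scalar squares} & & \\
\downarrow & & \downarrow & & \\
\fbox{Lemma \ref{quot}: quotients} & \rightarrow &
\fbox{Lemma \ref{step}: one elimination} & \rightarrow &
\fbox{\fbox{Theorems \ref{general} and \ref{main}}}
\end{array}
\]

\section{Statement of the decomposition theorems}

Throughout, $0<\delta<1$ and
\[
\sigma=2+\delta .
\]
We write $B_R=B(0,R)$ and $\partial_v=v\cdot\nabla$. If $\lambda=m+\alpha$
with $m$ an integer and $0<\alpha\le1$, then $\cC^\lambda$ denotes
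$C^{m,\alpha}$, normed by $\max_{i\le m}\sup|\nabla^iu|+[u]_\lambda$, where
$[u]_\lambda$ is the $\alpha$-H\"older seminorm of $\nabla^mu$. Thus
$C^{2,\delta}=\cC^\sigma$ and $C^{4,2\delta}=\cC^{2\sigma}$.\footnote{For
$\delta>\frac12$ this reads $C^{4,2\delta}$ as $C^{5,2\delta-1}$. On the
literal reading, a bounded $C^{4,2\delta}$ function on $\R^M$ would be
constant, and Theorem \ref{main} would reduce to the Cholesky factorization of
a constant matrix.} These functions are bounded, as they are tacitly in the
estimates of \cite{KoSa2}. Local spaces are treated in Remark \ref{local}.

Nonnegative symmetric matrix functions $\bA$ and $\bB$ are \emph{comparable},
written $\bA\sim\bB$, if $c\bB\preccurlyeq\bA\preccurlyeq C\bB$ as quadratic
forms for positive constants $c,C$. For scalars we write $\approx$. If $\bA$
is comparable to some diagonal matrix function, then testing on the coordinate
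vectors $\be_k$ shows that it is comparable to its own diagonal part
$\bA_\dg$. As in \cite{KoSa2}, $\bA$ is \emph{quasiconformal} if its
eigenvalues are nonnegative and mutually comparable, and \emph{subordinate} if
$|(\partial\bA)\xi|^2\lesssim\xi^\tr\bA\xi$ for every first order partial
derivative $\partial$.

\subsection{The matrix theorems}

\begin{theorem}[Korobenko and Sawyer]\label{main}
Let $1<p\le n$, $M\ge1$, $\frac14\le\varepsilon<1$, $0<\delta<\delta''<1$ and
$\delta'=\frac{2\delta(1+\delta)}{2+\delta}$. Let
$\bA=[a_{kj}]\in C^{4,2\delta}(\R^M)$ be a symmetric $n\times n$ matrix
function, comparable to a diagonal one, with
$a_{pp}\approx\dots\approx a_{nn}$. Put $m_j=\min_{s\le j}a_{ss}$ and suppose
that
\begin{equation}\label{hyp}
\begin{aligned}
|D^\mu a_{kk}|&\lesssim a_{kk}^{[1-|\mu|\varepsilon]_++\delta'},
 && 1\le|\mu|\le4,\quad k<p,\\
|D^\mu a_{kj}|&\lesssim m_j^{[\frac12+(2-|\mu|)\varepsilon]_++\delta''},
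 && 0\le|\mu|\le4,\quad k<j<p,\\
|D^\mu a_{kj}|&\lesssim m_k^{[\frac12+(2-|\mu|)\varepsilon]_++\delta''},
 && 0\le|\mu|\le4,\quad k<p\le j.
\end{aligned}
\end{equation}
Then there are vector fields $X_{k,i}\in C^{2,\delta}(\R^M)$ and a matrix
function $\bQ_p\in C^{4,2\delta}(\R^M)$ such that
\[
\bA=\sum_{k=1}^{p-1}\sum_{i=1}^IX_{k,i}X_{k,i}^\tr+
\begin{bmatrix}0&0\\0&\bQ_p\end{bmatrix},
\]
and the following hold.
\begin{enumerate}
\item $\bQ_p\sim a_{pp}\mathbb{I}_{n-p+1}$, so that $\bQ_p$ is quasiconformal.
\item For each $k<p$ there is a vector field $Z_k$ with
$\sum_iX_{k,i}X_{k,i}^\tr=Z_kZ_k^\tr\in C^{4,2\delta}(\R^M)$ and
\begin{equation}\label{more}
c\,a_{kk}\be_k\be_k^\tr\preccurlyeq
Z_kZ_k^\tr+\sum_{j>k}a_{jj}\be_j\be_j^\tr\preccurlyeq
C\sum_{j\ge k}a_{jj}\be_j\be_j^\tr .
\end{equation}
\item If $\bA$ is subordinate, then so is $\bQ_p$.
\end{enumerate}
\end{theorem}

The H\"older bounds on fourth derivatives listed in \cite{KoSa2} are contained
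in $\bA\in C^{4,2\delta}$. The symbol $Z_k$ has the meaning given to it in the
proof there. We write $\preccurlyeq$ for the sign $\prec$ used there, since
the matrices in \eqref{more} have a common kernel when $k\ge2$.

Only a small part of \eqref{hyp} will be used, and we now isolate it.

\begin{definition}\label{adm}
Fix $\varepsilon\ge\frac1{2\sigma}$. Row $k$ of a nonnegative symmetric matrix
function $\bA\in\cC^{2\sigma}(\R^M)$ is \emph{admissible} if
\begin{enumerate}
\item[(A1)] $a_{kk}^\varepsilon$ is comparable to a Lipschitz function,
\item[(A2)] $|a_{kj}|\lesssim a_{kk}^{\frac12+\sigma\varepsilon}$ for all
$j\ne k$,
\item[(A3)] $\partial_v^4a_{kk}\le C|v|^4a_{kk}^{\delta/\sigma}$ for all
$v\in\R^M$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{general}
The conclusions of Theorem \ref{main} hold if \eqref{hyp} is replaced by the
assumption that rows $1,\dots,p-1$ are admissible for some common
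$\varepsilon\ge\frac1{2\sigma}$. Moreover, $I$ depends only on $M$.
\end{theorem}

\subsection{The scalar theorem}

The pivots are decomposed by the case $R=\infty$ of the next result. Finite
radii are included for the sake of the induction.

\begin{theorem}\label{scalar}
For each $M\ge0$ there is an integer $I_M$ with the following property. Let
$0<R\le\infty$, and let $f\ge0$ on $B_{2R}\subset\R^M$ satisfy
\begin{equation}\label{onesided}
\|f\|_{\cC^{2\sigma}(B_{2R})}\le K,\qquad
\partial_v^4f\le K|v|^4f^{\delta/\sigma}\quad\text{for all }v\in\R^M.
\end{equation}
Then $f=|g|^2$ on $B_R$ for some $g:B_R\to\R^{I_M}$ with
$\|g\|_{\cC^\sigma(B_R)}\le C(M,\delta,R,K)$.
\end{theorem}

\section{Square decompositions of scalar functions}

We use freely that, on a fixed convex domain and for $\lambda\ge1$, bounds in
$\cC^\lambda$ are preserved by products and compositions, and by reciprocals
and square roots of functions with a positive lower bound.

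\subsection{The patching lemma}

\begin{definition}
A \emph{scale} on $\Omega\subset\R^M$ is a function $r:\Omega\to[0,1]$ such
that $\frac12r(x)\le r(y)\le2r(x)$ whenever $x,y\in\Omega$ and
$|y-x|\le r(x)$. Given a scale and a point with $r(x)>0$, we set
\[
\|u\|_{\lambda,x}=\|u(x+r(x)\,\cdot\,)\|_{\cC^\lambda(B_1)} .
\]
\end{definition}

A small multiple of a bounded nonnegative Lipschitz function is a scale, and
so is the minimum of two scales.

\begin{lemma}\label{patch}
Let $r$ be a scale on $\Omega$, let $\lambda\ge1$, and let $u:\Omega\to\R$
vanish wherever $r$ does.
\begin{enumerate}
\item If $\Omega=\R^M$ and $\|u\|_{\lambda,x}\le Kr(x)^\lambda$ whenever
$r(x)>0$, then $u\in\cC^\lambda(\R^M)$, and $|\nabla^mu|\le Kr^{\lambda-m}$
for $0\le m<\lambda$.
\item Suppose that whenever $r(x)>0$ there is $g_x:B(x,r(x))\to\R^N$ with
$\|g_x\|_{\lambda,x}\le Kr(x)^\lambda$ and $u=|g_x|^2$ on
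$\Omega\cap B(x,r(x))$. Then $u=|g|^2$ on $\Omega$ for some
$g:\R^M\to\R^{48^MN}$ with $\|g\|_{\cC^\lambda}\le C(M,N,\lambda)K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $x_1,x_2,\ldots\in\Omega$ with $r_j=r(x_j)>0$ so that the balls
$B(x_j,r_j/12)$ form a maximal disjoint family. If $B(x,r(x)/2)$ meets
$B(y,r(y)/2)$, then $r(x)$ and $r(y)$ differ by a factor of at most $2$. By
maximality, the balls $B(x_j,r_j/4)$ therefore cover $\{r>0\}$. Each ball
$V_j=B(x_j,r_j/2)$ meets at most $48^M$ of the $V_i$, itself included, because
the corresponding balls $B(x_i,r_j/24)$ are disjoint and lie in $B(x_j,2r_j)$.
Assigning the indices one at a time, we can thus sort them into $48^M$
classes, within each of which the $V_j$ are disjoint.

Fix $\theta\in C_c^\infty(B_{1/2})$ equal to $\pi/2$ on $B_{1/4}$, and put
\[
\theta_j(x)=\theta\Big(\frac{x-x_j}{r_j}\Big),\qquad
\phi_j=\sin\theta_j\prod_{i<j}\cos\theta_i .
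\]
Then $\phi_j\in C_c^\infty(V_j)$ and $\|\phi_j\|_{\lambda,x_j}\lesssim1$.
Since $\sum_{i\le j}\phi_i^2=1-\prod_{i\le j}\cos^2\theta_i$, we have
$\sum_j\phi_j^2=1$ on $\{r>0\}$, and so $u=\sum_j\phi_j^2u$ on $\Omega$.

If $\|h_j\|_{\lambda,x_j}\lesssim Kr_j^\lambda$, then
$\|\phi_jh_j\|_{\cC^\lambda(\R^M)}\lesssim K$ by rescaling, as $r_j\le1$. For
each class $J$ it follows that
\[
\Big\|\sum_{j\in J}\phi_jh_j\Big\|_{\cC^\lambda(\R^M)}\lesssim K .
\]
Indeed, this holds for finite partial sums because a pair of points meets at
most two of the supports, and it passes to the pointwise limit by the
Arzel\`a--Ascoli theorem. For (2), take $h_j=g_{x_j}$ and let $g$ be the list
of these $48^M$ sums. For (1), take $h_j=\phi_ju$ and add the sums to get
$u\in\cC^\lambda$. The bound on $\nabla^mu(x)$ is part of the hypothesis if
$r(x)>0$. If $r(x)=0$, then $r(y)\le|y-x|$ for all $y$, so
$|u(y)|\le K|y-x|^\lambda$ and $\nabla^mu(x)=0$.
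\end{proof}

\subsection{Proof of the scalar theorem}

We follow the Fefferman--Phong induction. The additional ingredient is
\eqref{key}.

\begin{proof}[Proof of Theorem \ref{scalar}]
For $M=0$, $f$ is a number and $I_0=1$. Let $M\ge1$ and assume the theorem in
dimension $M-1$.

\smallskip
\textbf{Step 1: rescaling.} Put
\[
\rho(x)=\max_{0\le m<2\sigma}|\nabla^mf(x)|^{\frac1{2\sigma-m}} .
\]
Since $\delta/\sigma<1$, multiplying $f$ by a small constant reduces us to
$K\le1$ and $\rho\le\min\{1,R\}$. For $x\in B_R$ with $\rho(x)>0$, the
function $F_x(y)=\rho(x)^{-2\sigma}f(x+\rho(x)y)$ then belongs to the set
$\cF$ of all $F\in\cC^{2\sigma}(\overline{B_1})$ satisfying
\[
F\ge0,\qquad \max_{0\le m<2\sigma}|\nabla^mF(0)|=1,\qquad [F]_{2\sigma}\le1,
\qquad \partial_v^4F\le|v|^4F^{\delta/\sigma}\ \text{ for all }v.
\]
This set is bounded in $\cC^{2\sigma}$, and it is compact for uniform
convergence of the derivatives of order less than $2\sigma$. By equicontinuity
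of those derivatives, the ratio
\[
\frac{\rho(x+\rho(x)y)}{\rho(x)}
=\max_{0\le m<2\sigma}|\nabla^mF_x(y)|^{\frac1{2\sigma-m}}
\]
lies in $[\frac12,2]$ for $|y|\le c$, provided $c=c(M,\delta)$ is small. Hence
$c\rho$ is a scale on $B_R$.

We claim that, after decreasing $c$, \emph{every $F\in\cF$ is a sum of
$I_{M-1}+1$ squares on $B_c$, of functions with $\cC^\sigma(B_c)$ norms at
most $C(M,\delta)$.} Scaling back then gives the hypothesis of Lemma
\ref{patch}(2) with $u=f$, $r=c\rho$ and $\lambda=\sigma$, and the theorem
follows with $I_M=48^M(I_{M-1}+1)$.

By compactness it suffices to prove the claim for all $F\in\cF$ near a given
$F_*\in\cF$, with constants that may depend on $F_*$. Let $m<2\sigma<6$ be
least with $\nabla^mF_*(0)\ne0$. As $F_*\ge0$, the nonzero form
$v\mapsto\partial_v^mF_*(0)$ is nonnegative, so $m$ is even. It is not $4$,
since then $\partial_v^4F_*(0)\le|v|^4F_*(0)^{\delta/\sigma}=0$. If $m=0$, the
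functions $F$ near $F_*$ have a common positive lower bound on a fixed ball,
and $\sqrt F$ proves the claim. There remains $m=2$.

\smallskip
\textbf{Step 2: splitting off a square.} Choose orthonormal coordinates
$y=(z,t)\in\R^{M-1}\times\R$ with $\partial_t^2F_*(0)>0$. Since
$\partial_tF_*(0)=0$, there are $\kappa>0$ and a cylinder
$\{|z|\le2\alpha,\ |t|\le\beta\}\subset B_1$ on which
\[
\partial_t^2F>\kappa,\qquad \partial_tF(z,-\beta)<0<\partial_tF(z,\beta)
\]
for $F=F_*$, and hence for all $F$ near $F_*$. All bounds below are uniform in
such $F$. The function $F(z,\cdot)$ has a unique critical point
$T(z)\in(-\beta,\beta)$. Put $G(z)=F(z,T(z))\ge0$. By the implicit function
theorem,
\[
\nabla T(z)=-\frac{\nabla_z\partial_tF}{\partial_t^2F}(z,T(z)),\qquad
\nabla G(z)=(\nabla_zF)(z,T(z)).
\]
The quotient is bounded in $\cC^{2\sigma-2}$, so repeated use of the first
identity bounds $T$ in $\cC^{2\sigma-1}$. The second identity then bounds $G$
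in $\cC^{2\sigma}$. Taylor's formula gives
\begin{equation}\label{split}
F(z,t)=G(z)+(t-T(z))^2H(z,t),
\end{equation}
where
\[
H(z,t)=\int_0^1(1-s)\,\partial_t^2F\big(z,T(z)+s(t-T(z))\big)\,ds
\ge\frac\kappa2 .
\]
Thus $(t-T)\sqrt H$ is bounded in $\cC^{2\sigma-2}$, hence in $\cC^\sigma$.

\smallskip
\textbf{Step 3: the one-sided bound for $G$.} Fix $|z|<2\alpha$ and
$w\in\R^{M-1}$. Let $y=(z,T(z))$, and let $v=(w,\partial_wT(z))$, so that
$|v|\lesssim|w|$. The line $y+sv$ is tangent to the graph of $T$, so
$t-T=O(s^2)$ along it. By \eqref{split},
\[
0\le F(y+sv)-G(z+sw)=O(s^4).
\]
This $C^4$ function of $s$ must therefore have a nonnegative fourth derivative
at $s=0$. Consequently
\begin{equation}\label{key}
\partial_w^4G(z)\le\partial_v^4F(y)\le|v|^4F(y)^{\delta/\sigma}
\le C|w|^4G(z)^{\delta/\sigma}.
\end{equation}
So $G$ satisfies \eqref{onesided} on $\{|z|<2\alpha\}$ with a uniform
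constant. By induction it is a sum of $I_{M-1}$ squares on $\{|z|<\alpha\}$,
with uniform $\cC^\sigma$ bounds, and \eqref{split} proves the claim.
\end{proof}

\section{Square decompositions of matrix functions}

In this section all functions are defined on $\R^M$, and a quotient is taken
to be zero where its denominator vanishes.

\subsection{The two lemmas}

\begin{lemma}\label{quot}
Let $r$ be a scale on $\R^M$. Let $f\ge0$ be a scalar function and $b$ a
vector function, both in $\cC^{2\sigma}$, such that
\[
f(y)\approx f(x)\ \text{ for }|y-x|\le r(x),\qquad
r^\sigma\lesssim\sqrt f,\qquad |b|\lesssim r^\sigma\sqrt f .
\]
Then $bb^\tr/f\in\cC^{2\sigma}$, and
$|\nabla^m(bb^\tr/f)|\lesssim r^{2\sigma-m}$ for $0\le m\le4$. Moreover,
$gb/f\in\cC^\sigma$ for every scalar $g\in\cC^\sigma$ with $g^2\le f$.
\end{lemma}

\begin{proof}
Fix $x$ with $r(x)>0$, and let $h=\sqrt{f(x)}\gtrsim r(x)^\sigma$. Taylor's
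formula and the equivalence of norms on polynomials of bounded degree give the
interpolation inequality
\[
\|u\|_{\lambda,x}\lesssim\sup_{B(x,r(x))}|u|+r(x)^\lambda[u]_\lambda .
\]
Applied to $f$, $b$ and $g$, it yields
\[
\|f\|_{2\sigma,x}\lesssim h^2,\qquad
\|b\|_{2\sigma,x}\lesssim h\,r(x)^\sigma,\qquad
\|g\|_{\sigma,x}\lesssim h .
\]
Since $f\gtrsim h^2$ on $B(x,r(x))$, we also have
$\|1/f\|_{2\sigma,x}\lesssim h^{-2}$. On multiplying, the powers of $h$
cancel:
\[
\|bb^\tr/f\|_{2\sigma,x}\lesssim r(x)^{2\sigma},\qquad
\|gb/f\|_{\sigma,x}\lesssim r(x)^\sigma .
\]
Both quotients vanish where $r$ does, so Lemma \ref{patch}(1) applies to their
entries.
\end{proof}

Next we perform one step of Cholesky elimination, called the $1$-Square
Decomposition in \cite{KoSa2}.

\begin{lemma}\label{step}
Suppose that $\bA\in\cC^{2\sigma}$, that $\bA\sim\bA_\dg$, and that the first
row of $\bA$ is admissible. Write
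\[
\bA=\begin{bmatrix}f&b^\tr\\ b&\bA'\end{bmatrix},\qquad
\ell=\frac bf,\qquad
Z=\sqrt f\begin{bmatrix}1\\ \ell\end{bmatrix},\qquad
\bQ=[q_{kj}]_{k,j\ge2}=\bA'-\frac{bb^\tr}f .
\]
Then $\bA=ZZ^\tr+\left[\begin{smallmatrix}0&0\\0&\bQ\end{smallmatrix}\right]$,
and the following hold.
\begin{enumerate}
\item $ZZ^\tr$ and $\bQ$ are in $\cC^{2\sigma}$, and $ZZ^\tr$ is a sum of
$I_M$ squares of $\cC^\sigma$ vector fields.
\item $\bQ\sim\bA'_\dg$. In particular $q_{kk}\approx a_{kk}$ and
$\bQ\sim\bQ_\dg$.
\item If $\bA$ is subordinate, then so is $\bQ$.
\item If row $k\ge2$ of $\bA$ is admissible, then so is row $k$ of $\bQ$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each admissible row $k$, (A1) provides a scale
$r_k\approx a_{kk}^\varepsilon$. Since $a_{kk}$ is bounded and
$\sigma\varepsilon\ge\frac12$, and by (A2),
\begin{equation}\label{rk}
r_k^\sigma\lesssim\sqrt{a_{kk}},\qquad
|a_{kj}|\lesssim r_k^\sigma\sqrt{a_{kk}}\quad(j\ne k).
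\end{equation}
Also $f\approx r_1^{1/\varepsilon}$, so $f(y)\approx f(x)$ for
$|y-x|\le r_1(x)$. Thus Lemma \ref{quot} applies to $f$, $b$ and $r_1$.
Moreover $|b|\lesssim f$, so $\ell$ is bounded and $b=f\ell$ everywhere, which
gives the identity for $\bA$.

(1) By Lemma \ref{quot}, $\bQ\in\cC^{2\sigma}$, and hence
$ZZ^\tr\in\cC^{2\sigma}$. By (A3) and Theorem \ref{scalar},
$f=\sum_{i=1}^{I_M}g_i^2$ with $g_i\in\cC^\sigma$. The fields
$X_i=g_i\left[\begin{smallmatrix}1\\ \ell\end{smallmatrix}\right]$ satisfy
$\sum_iX_iX_i^\tr=ZZ^\tr$, and they are in $\cC^\sigma$ by Lemma \ref{quot}.

(2) Let
$\bE=\left[\begin{smallmatrix}-\ell^\tr\\ \mathbb{I}\end{smallmatrix}\right]$.
Then $\bQ=\bE^\tr\bA\bE$, and so
\[
c\bA'_\dg\preccurlyeq c\,\bE^\tr\bA_\dg\bE\preccurlyeq\bQ\preccurlyeq\bA'
\preccurlyeq C\bA'_\dg .
\]

(3) For a first order partial derivative $\partial$ we have
\[
\partial\bQ=\partial\bA'-(\partial b)\ell^\tr-\ell(\partial b)^\tr
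+(\partial f)\ell\ell^\tr=\bE^\tr(\partial\bA)\bE .
\]
This holds at zeros of $f$ too, since there $\ell=0$ and, by Lemma \ref{quot},
$\partial(bb^\tr/f)=0$. As $\bE$ is bounded,
\[
|(\partial\bQ)\xi|^2\lesssim|(\partial\bA)\bE\xi|^2
\lesssim(\bE\xi)^\tr\bA(\bE\xi)=\xi^\tr\bQ\xi .
\]

(4) Since $q_{kk}\approx a_{kk}$, condition (A1) is inherited. So is (A2),
because $q_{kj}=a_{kj}-a_{k1}\ell_j$ and $\ell$ is bounded. For (A3) we use
the scale $r=\min\{r_1,r_k\}\approx\min\{f,a_{kk}\}^\varepsilon$. The entry
$a_{1k}=a_{k1}$ lies in two admissible rows, so
\[
|a_{1k}|\lesssim\min\{f,a_{kk}\}^{\frac12+\sigma\varepsilon}
\lesssim r^\sigma\sqrt f .
\]
As $r\le r_1$, Lemma \ref{quot} applies to $f$, $a_{1k}$ and $r$. With
\eqref{rk} it gives
\[
|\nabla^4(a_{kk}-q_{kk})|=|\nabla^4(a_{1k}^2/f)|\lesssim r^{2\delta}
\le r_k^{2\delta}\lesssim a_{kk}^{\delta/\sigma},
\]
so (A3) passes from $a_{kk}$ to $q_{kk}$.
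\end{proof}

\subsection{Proof of the matrix theorems}

\begin{proof}[Proof of Theorem \ref{general}]
Starting from $\bQ_1=\bA$, apply Lemma \ref{step} to $\bQ_k$ to obtain
$\bQ_{k+1}$, for $k=1,\dots,p-1$. Parts (1), (2) and (4) show that its
hypotheses hold at every stage. Pad $\bQ_k$ with zeros to an $n\times n$
matrix $\bA_k$, and let $Z_k$ be the vector $Z$ of the $k$th stage, padded
likewise. Then
\[
\bA_k=Z_kZ_k^\tr+\bA_{k+1},\qquad
\bA_k\sim\Delta_k:=\sum_{j\ge k}a_{jj}\be_j\be_j^\tr .
\]
Summing over $k<p$ and using part (1) gives the decomposition and all the
regularity assertions, with $I=I_M$. Next,
\[
Z_kZ_k^\tr+\Delta_{k+1}\sim Z_kZ_k^\tr+\bA_{k+1}=\bA_k\sim\Delta_k ,
\]
which implies \eqref{more}. Since $a_{pp}\approx\dots\approx a_{nn}$, the
relation $\bA_p\sim\Delta_p$ says that $\bQ_p\sim a_{pp}\mathbb{I}_{n-p+1}$.
Finally, if $\bA$ is subordinate, then so is $\bQ_p$ by part (3).
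\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $\varepsilon\ge\frac14>\frac1{2\sigma}$, and we check that each row
$k<p$ is admissible. The entries are bounded, so the exponents in \eqref{hyp}
may be lowered. The first line with $|\mu|=1$ gives
$|\nabla a_{kk}|\lesssim a_{kk}^{1-\varepsilon}$. Hence
$(a_{kk}+\eta)^\varepsilon$ is Lipschitz uniformly in $\eta>0$, and (A1)
follows on letting $\eta\to0$. The other two lines with $\mu=0$, together with
symmetry, give $|a_{kj}|\lesssim a_{kk}^{\frac12+2\varepsilon+\delta''}$ for
all $j\ne k$. This implies (A2) because $\delta''>\delta\varepsilon$. The
first line with $|\mu|=4$ implies (A3) because $\delta'>\delta/\sigma$. Now
apply Theorem \ref{general}.
\end{proof}

\begin{remark}\label{local}
If $\bA$ in Theorem \ref{main} is only locally $C^{4,2\delta}$, the
conclusions hold with H\"older norms and subordination constants taken on
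compact sets. To see this, let $\Phi\in C_c^\infty(\R^M;\R^M)$ be the identity
on $B_R$. On the range of $\Phi$, \eqref{hyp} gives
$|\nabla^ma_{kk}|\lesssim a_{kk}^{\delta'}$ for $1\le m\le4$ and $k<p$. By the
chain rule and the preceding proof, Theorem \ref{general} applies to
$\bA\circ\Phi$, and so decomposes $\bA$ on $B_R$. Neither $Z_k$, $\bQ_p$ nor
the comparability constants depend on $R$, since they come from pointwise
algebra. Take a smooth partition $\sum_{j\ge0}\chi_j^2=1$ with $\chi_j$
supported in $\{j-1<|x|<j+1\}$, multiply the fields obtained for $R=j+1$ by
$\chi_j$, and sum over even and odd $j$ separately. This gives global fields,
with $I=2I_M$.
\end{remark}

\end{document}
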